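\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\dt{\delta}
\def\pt{\partial}
\def\cH{\mathcal H}
\def\cT{\mathcal T}
\def\cE{\mathcal E}
\def\cS{\mathcal S}

\begin{document}

\title{Jump of the action to all orders in the sweep rate in a two-mode model of Feshbach resonance passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-mode mean-field approximation, a slow sweep through a Feshbach resonance is described by a classical system that crosses a separatrix. The resulting jump of the action has been known to first order in the sweep rate $\eps$, with an error $O(\eps^{3/2}|\ln\eps|)$, and for all but a fraction $O(\sqrt\eps)$ of the initial phases. For a smooth monotone sweep and a non-zero initial action, we obtain a complete asymptotic expansion of the jump. It holds for all but a fraction $O(\eps^M)$ of the phases, where $M$ is arbitrary. We calculate the second term, which is of order $\eps^2\ln\eps$ and is proportional to the second derivative of the detuning. It gives the mean jump and the first correction to the dispersion.
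\end{abstract}

\maketitle

\section{Introduction}

Slow driving of a Bose-Einstein condensate poses a problem of classical adiabatic theory. In the mean-field approximation a few-mode condensate is a nonlinear Hamiltonian system. Far from resonance the populations of the modes are its actions, so the efficiency of a sweep depends on how well these actions are conserved. Conservation is poor when the phase point crosses a separatrix \cite{AKN}, and this happens when atoms are converted into diatomic molecules at a Feshbach resonance. Both for a degenerate Fermi gas \cite{Pazy} and for an atomic condensate \cite{Vardi}, the two-mode approximation leads to the Hamiltonian
\begin{equation}
H=\dt(\tau)w+(1-w)\sqrt{1+w}\cos\phi,\qquad \tau=\eps t,\quad 0<\eps\ll1.
\label{H}
\end{equation}
Here $w$ is the population imbalance, $\phi$ is the conjugate phase, and $\dt$ is the scaled detuning.

Itin, Vasiliev, Krishna and Watanabe \cite{IVKW} (see also \cite{IW}) found that the passage changes a non-zero initial action $I$ by
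\begin{equation}
\Delta I\simeq-\frac{4\eps\dt'_*}{\pi}\ln|2\sin\pi\xi|.
\label{old}
\end{equation}
The asterisk refers to the moment of crossing, and the pseudo-phase $\xi$ is a rapidly varying function of the initial conditions. Their derivation follows the theory of Timofeev \cite{T}, Cary, Escande and Tennyson \cite{CET}, and Neishtadt \cite{N86}. In that theory the error is at best $O(\eps^{3/2}|\ln\eps|)$, and values of $\xi$ within $O(\sqrt\eps)$ of an integer are excluded. The recent account \cite{N23}, which treats non-Hamiltonian perturbations as well, quotes the same accuracy for the Hamiltonian case. Other work has dealt with the pseudo-phase \cite{CS,NV,NO} and with several degrees of freedom \cite{Bolotin}. Initial actions of order $\eps$ form a different regime, which was reduced to the second Painlev\'e equation in \cite{IT}. For a linear sweep, the transition probabilities of the quantum Tavis-Cummings model are known exactly \cite{SS}. To our knowledge, no term of the classical jump beyond the first has been calculated for a general sweep.

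In the present paper we show that (\ref{old}) is the beginning of a complete asymptotic expansion in powers of $\eps$, with coefficients polynomial in $\ln\eps$. The expansion is uniform for $\eps^M\le|\xi|\le1/2$, with any fixed $M$. Its first two terms are
\begin{equation}
\Delta I=-\frac{4\eps\dt'_*}{\pi}\ln|2\sin\pi\xi|
+\frac{8\eps^2\dt''_*}{\pi\kappa_*}\left[C(\xi)\ln\frac{\sqrt2\,\kappa_*^3}{\eps\dt'_*}+\Psi(\xi)\right]
+O(\eps^3|\ln\eps|^c).
\label{new}
\end{equation}
Here $\kappa=\sqrt{2-\dt^2}$, $c$ is a constant, $C(\xi)=\sum_{n\ge1}\sin(2\pi n\xi)/(2\pi n^2)$, and $\Psi$ is a universal function given by (\ref{Psi}). The mean of the first term over $\xi$ vanishes, so the second term is the one that determines the mean effect of the passage.

We write the map of one turn near the separatrix as a product of two Hamiltonian flows, and identify the adiabatic invariant with the Baker-Campbell-Hausdorff (BCH) series of this product. This series is singular on the separatrix. We sum it there separately from the two sides and compare the sums. Several ingredients are classical: the normal form at a saddle \cite{Moser}, separatrix maps \cite{PT,Bolotin}, and interpolation of near-identity maps by flows \cite{N84,BG}. The two one-sided sums are modelled on the Fatou coordinates of holomorphic dynamics. In the lowest order they give the gamma functions of \cite{CET,N86}.

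Section II fixes the model and defines the pseudo-phase. Section III constructs the return map. Section IV derives the expansion and ends with its precise statement. Section V contains the mean value and the dispersion of the jump.

\section{Main equations and the pseudo-phase}

Put $P=1-w$ and $h=\dt-H$. The equations of motion become
\begin{equation}
\dot P=-\pt_\phi h,\qquad \dot\phi=\pt_Ph,\qquad h=\dt P-P\sqrt{2-P}\cos\phi.
\label{h}
\end{equation}
The phase space is a sphere of area $4\pi$ with a conical point $P=0$, which is the all-atom state of the Fermi gas. At a frozen value of $\dt$ the level sets of $h$ are connected, and
\begin{equation}
\dot P^2=-P^3+(2-\dt^2)P^2+2\dt hP-h^2.
\label{cubic}
\end{equation}
For $|\dt|<\sqrt2$ the level $h=0$ is a separatrix loop, $P=\kappa^2/\cosh^2(\kappa t/2)$.

Let $A(h,\tau)$ be the area of the part of the sphere where the frozen Hamiltonian exceeds the value $h$. The action is $A/2\pi$, and the period of motion is $T=-\pt_hA$. The area $S=A(0,\tau)$ inside the loop satisfies
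\begin{equation}
\frac{dS}{d\dt}=\int_{-\infty}^{\infty}P\,dt=4\kappa.
\label{S}
\end{equation}
It grows from $0$ to $4\pi$ as $\dt$ goes from $-\sqrt2$ to $\sqrt2$. The action is close to $1-w$ at large negative $\dt$ and to $1+w$ at large positive $\dt$. Its final value therefore measures the remnant atomic fraction.

We assume that $\dt(\tau)$ is infinitely differentiable and constant outside an interval $(\tau_-,\tau_+)$. Inside this interval $\dt'>0$, and $\dt(\tau_-)<-\sqrt2$, $\dt(\tau_+)>\sqrt2$. A trajectory is specified by its action $I$ and angle $\theta$ at $\tau=\tau_-$, and its action at $\tau=\tau_+$ is $I+\Delta I$. The angle increases along the motion. All estimates are uniform for $I$ in a compact subinterval of $(0,2)$. The moment of crossing $\tau_*$ is defined by $S(\tau_*)=2\pi I$.

Beyond the first order, the pseudo-phase needs an exact definition. For given $I$ and $\eps$, let $\theta_*$ be an initial angle whose trajectory comes closest to the all-atom state. That is, $\theta_*$ minimizes $\min_{\tau_-\le\tau\le\tau_+}P$. We put
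\begin{equation}
\xi=\frac{\theta_*-\theta}{2\pi}\ \ {\rm mod}\ 1,\qquad |\xi|\le\frac12.
\label{xi}
\end{equation}
We will see that any two minimizers differ by less than any power of $\eps$, and that $\theta_*$ is given by the quadrature (\ref{theta0}). A uniform distribution of $\theta$ gives an exactly uniform distribution of $\xi$. In the main approximation, the pseudo-phase used in \cite{IVKW} is $-\xi$ mod $1$.

All series below are truncated at a large order $N$. We call a quantity \emph{negligible} if it is $O(\eps^{N'})$, where $N'\to\infty$ as $N\to\infty$. The sign $\approx$ means equality up to a negligible quantity.

Away from the separatrix we use a standard result of adiabatic perturbation theory \cite{AKN}. There are canonical variables $J,\varphi$, differing from the action-angle variables by $O(\eps)$, in which the Hamiltonian has the form $\mathcal K(J,\tau,\eps)+O(\eps^N)$. They coincide with the action-angle variables where $\dt$ is constant. Thus $J$ and $\varphi-\int\omega\,dt$, where $\omega=-\pt_J\mathcal K>0$, are conserved up to negligible errors over times of order $1/\eps$.

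\section{Return map near the separatrix}

In this section $\tau$ lies in a small fixed neighborhood of $\tau_*$.

\emph{Normal form.} Introduce the canonical variables $x_1+ix_2=2\sqrt P\,e^{i\phi/2}$. The points $x$ and $-x$ represent the same state. The Hamiltonian
\[
h=\tfrac14\dt\,(x_1^2+x_2^2)-\tfrac14\sqrt{2-P}\,(x_1^2-x_2^2)
\]
is analytic near $x=0$ and has a saddle there, with eigenvalues $\pm\kappa/2$. It is invariant under $x\to-x$ and under the reflection $\phi\to-\phi$.

By Moser's theorem \cite{Moser}, there are analytic canonical variables $p,q$ near the saddle, depending analytically on $\dt$, in which the frozen Hamiltonian is a function of $K=pq$:
\[
h=\cH_0(K,\tau)=\tfrac12\kappa K+O(K^2).
\]
We choose them so that the two symmetries act as $(p,q)\to(-p,-q)$ and $p\leftrightarrow q$. This is possible because two normalizing changes with the same linear part differ by a map $(p,q)\to(pe^{-\gamma(K)},qe^{\gamma(K)})$. One compares the change with its image under the symmetry and corrects it by half of this map.

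The time dependence of the change adds terms of order $\eps$ to the Hamiltonian. We remove the monomials $p^iq^j$ with $i\ne j$ order by order in $\eps$. Each step only divides them by $(j-i)\pt_K\cH_0$, so analyticity is kept. We take generating functions that contain no monomials with $i=j$. Then both symmetries are preserved, the second one in the form of the \emph{reversal}
\[
p\leftrightarrow q,\qquad t\to-t,\qquad \eps\to-\eps,\qquad \tau\to\tau.
\]
The resulting Hamiltonian is $\cH(K,\tau,\eps)+O(\eps^N)$. The function $\cH$ is even in $\eps$ and vanishes at $K=0$.

Fix a small $r>0$. For the rest of this section we discard the remainder near the square $|p|,|q|\le r$, using a symmetric cut-off. Consider the sections $\Sigma=\{p=r\}$ and $\Sigma'=\{q=r\}$, with $|K|\ll r^2$. On both of them we use the coordinates $K$ and $\Lambda$, where
\begin{equation}
\Lambda=\pt_K\mathcal N,\qquad \mathcal N=\int_{\tau_*}^{\tau}\cH(K,\tau',\eps)\,d\tau'.
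\end{equation}

\emph{Additive constants.} The Hamiltonian of a flow is usually defined up to a constant. Here the constants matter, because we will compare Hamiltonians on opposite sides of the separatrix. We fix them by adding a third coordinate $\eta$. To a function $F(K,\Lambda)$ we assign the vector field
\begin{equation}
X_F=F_\Lambda\pt_K-F_K\pt_\Lambda+(\Lambda F_\Lambda-F)\pt_\eta,
\label{X}
\end{equation}
and we denote its flow by $\Phi_F^s$. These are exactly the fields that commute with $\pt_\eta$ and preserve the form $\Omega=d\eta-\Lambda\,dK$. The function is recovered without ambiguity as $F=-\Omega(X_F)$. Commutators of the fields correspond to Poisson brackets of the functions.

To define $\eta$, take a primitive $\alpha$ of $dP\wedge d\phi$ that equals $P\,d\phi$ near $P=0$ and is odd under the reflection. We place its only singularity at the minimum of $h(\cdot,\tau_*)$. On both sides of the separatrix, the integral of $\alpha$ over a frozen trajectory is then $-A$.

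Let $\vartheta=\alpha-h\,dt$, and let $\eta_0=\eps\int\vartheta$ along the motion. Maps between sections preserve the form $d\eta_0-\eps\vartheta$. In the square,
\[
\vartheta=\tfrac12(p\,dq-q\,dp)-\cH\,dt+d\chi,
\]
where the function $\chi$ is even in $(p,q)$ and changes sign under the reversal. Put
\begin{equation}
\eta=\eta_0-\eps\chi+\mathcal N\mp\eps K/2,
\label{eta}
\end{equation}
with the upper sign on $\Sigma$ and the lower sign on $\Sigma'$. Then $d\eta_0-\eps\vartheta=\Omega$ on both sections.

\emph{One turn.} In the square we have $\dot q=\cH_Kq$, and $K$ is constant. The passage from $\Sigma$ to $\Sigma'$ takes $|q|$ from $|K|/r$ to $r$. For $K<0$ we use here the identification of $x$ with $-x$. Hence $\Delta\Lambda=-\eps\ln(|K|/r^2)$. The increment of $\eta_0-\eps\chi$ is
\[
\int(K\cH_K-\cH)\,d\tau=K\Delta\Lambda-\Delta\mathcal N,
\]
so that $\Delta\eta=K\Delta\Lambda+\eps K$. For either sign of $K$, the passage is therefore exactly $\Phi_f^\eps$, with
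\begin{equation}
f=K\ln(|K|/r^2)-K.
\label{f}
\end{equation}

The passage from $\Sigma'$ back to $\Sigma$ along the loop takes a bounded time. It defines a map $\mathcal M_\eps$ that is smooth in all variables, including at $K=0$, and is the identity at $\eps=0$. Such a family has a unique formal logarithm in powers of $\eps$ \cite{N84,BG}. The logarithm preserves $\Omega$ and commutes with $\pt_\eta$. Hence $\mathcal M_\eps\approx\Phi_W^\eps$ for a smooth function $W(K,\Lambda,\eps)$.

The reversal exchanges the two sections and preserves $K$, $\Lambda$ and $\eta$. It follows that $\mathcal M_{-\eps}=\mathcal M_\eps^{-1}$, so $W$ is even in $\eps$. For the return map of $\Sigma$ we obtain
\begin{equation}
\cT\approx\Phi_W^\eps\circ\Phi_f^\eps,\qquad W=W_0+O(\eps^2).
\label{split}
\end{equation}

\emph{The adiabatic invariant.} Let $F=W+f+\dots$ be the BCH series of the product (\ref{split}), truncated after the terms with $N$ brackets. We claim that on compact subsets of $\{K\ne0\}$
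\begin{equation}
F\approx2\pi J,
\label{FJ}
\end{equation}
and that, up to a negligible error, the flow $\Phi_F^{\eps s}$ decreases the conserved phase $\varphi-\int\omega\,dt$ by $2\pi s$.

Indeed, after dropping the remainder $O(\eps^N)$ we have $\vartheta=-J\,d\varphi-\mathcal K\,dt+d\chi_1$. The function $\chi_1$ is single-valued, because $\oint\alpha=-A$. Consider the field $-2\pi\pt_\varphi$, taken at fixed $J$, $\tau$ and $\eta_0-\eps\chi_1$. It commutes with the motion and preserves $d\eta_0-\eps\vartheta$, and this form takes the value $-2\pi\eps J$ on it. Its projection onto $\Sigma$ along the trajectories is therefore $\eps X_{2\pi J}$. A decrease of the phase by $2\pi$ postpones the arrival at $\Sigma$ by one turn. Thus $\cT\approx\Phi^\eps_{2\pi J}$, and the claim follows from the uniqueness of the formal logarithm.

In the lowest order, (\ref{FJ}) reads $A=W_0+f$. Regarding $W_0$ as a function of $K$ and $\tau$, we write
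\begin{equation}
W_0=S(\tau)+[D(\tau)+\ln r^2]K+O(K^2),\qquad
\mu(K,\tau)=\frac{\pt_\tau W_0}{\pt_K\cH_0}.
\label{mu}
\end{equation}
The function $\mu$ is the derivative of $W_0$ with respect to $\Lambda$ at fixed $K$. By (\ref{S}), $\mu(0,\tau)=8\dt'>0$. We fix $K_1>0$ so small that $\mu$ stays positive for $|K|\le 2K_1$.

\section{Variation of the action at the separatrix crossing}

\emph{Outer zone.} First let $\rho=|K|$ lie between ${\rm const}\cdot\sqrt\eps$ and $2K_1$. Rescale both coordinates by $\rho$ near the given point. The two factors in (\ref{split}) become flows, over the time $\eps/\rho$, of fields whose derivatives of all orders are $O(|\ln\eps|)$. Each bracket in the BCH series then contributes a factor $O(\eps|\ln\eps|/\rho)$, and the remainder obeys the same bound as the first omitted term. In this zone, therefore,
\begin{equation}
\cT\approx\Phi_F^\eps,\qquad \pt_\Lambda F=\mu+o(1).
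\label{outer}
\end{equation}

\emph{Inner zone.} Define $\Lambda_*(K)$ by $W(K,\Lambda_*(K),\eps)=2\pi I$. Let $m$ be the value of $W_\Lambda$ on this curve at $K=0$. Introduce inner variables by
\[
K=\eps mk,\qquad \Lambda=\Lambda_*(K)+\eps y.
\]
The product (\ref{split}) becomes the product of the time-one flows of
\begin{align}
\widetilde W&=\frac{W-2\pi I}{\eps m}=y+\eps\left(\frac a2y^2+bky\right)+\dots,\label{Wt}\\
\tilde f&=k\ln|k|-k-Lk,\qquad L=\ln\frac{r^2}{\eps m}.\nonumber
\end{align}
Here $a=W_{\Lambda\Lambda}/m$ and $b=\frac{d}{dK}W_\Lambda(K,\Lambda_*(K))$, both at $K=0$. We use the convention (\ref{X}) with $k,y$ in place of $K,\Lambda$. In expansions with respect to $\eps$, we treat $L$ and the Taylor coefficients of $W$ as independent parameters.

The coefficient of $\eps^j$ in $\widetilde W$ is a homogeneous polynomial of degree $j+1$ in $k,y$. The function $(F-2\pi I)/(\eps m)$ is the truncated BCH series of $\widetilde W$ and $\tilde f$. A Poisson bracket lowers the degree in $(k,y)$ by two. Hence a term of order $\eps^j$ with $i$ brackets has degree
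\begin{equation}
j+1-i,
\label{degree}
\end{equation}
where logarithms are counted as having degree zero. Each order in $\eps$ of the full BCH series is thus a polynomial in $y$ whose coefficients are formal series in $k^n\ln^l|k|$ with decreasing $n$. Below, ``expansion at infinity'' means a termwise differentiable asymptotic series of this kind.

We now construct two series
\begin{equation}
\cE^\pm=E^\pm+\sum_{j\ge1}\eps^ju_j^\pm(k,E^\pm)
\label{E}
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] The coefficients are polynomial in $E^\pm$ and $L$. They are smooth for $k>0$ (upper sign) and for $k<1$ (lower sign).
\item[(ii)] For $\pm k>0$, the identity $\Phi^1_{\cE^\pm}=\Phi^1_{\widetilde W}\circ\Phi^1_{\tilde f}$ holds in every order in $\eps$.
\item[(iii)] In every order, the expansion of $\cE^\pm$ as $k\to\pm\infty$ is the BCH series.
\end{enumerate}

In order zero the map is $\cT_0(k,y)=(k+1,\,y-\ln|k|+L)$. By (\ref{X}), a Hamiltonian $y+\gamma(k)$ generates it, including the third coordinate, exactly when $\int_k^{k+1}\gamma=\tilde f(k)$. Let
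\[
g(k)=\ln\frac{\Gamma(k)}{\sqrt{2\pi}}.
\]
Raabe's formula $\int_k^{k+1}g=k\ln k-k$ shows that we can take
\begin{equation}
E^+=y+g(k)-L(k-\tfrac12),\qquad E^-=y-g(1-k)-L(k-\tfrac12).
\label{E0}
\end{equation}
In the canonical variables $(k,E^\pm)$, the map $\cT_0$ is the shift $k\to k+1$.

Suppose that the terms of order less than $j$ have been found. The two sides of (ii) then differ, in order $j$, by a field that preserves the contact form. This field is $\eps^jX_{R_j}$ for some function $R_j(k,E)$ of the image point. The function $R_j$ is smooth for $k>1$ (upper sign) or $k<1$ (lower sign). It is obtained from the earlier terms by differentiation, multiplication, shifts in $k$ and integration over bounded intervals in $k$. So it is polynomial in $E$ and $L$, and it has an expansion at infinity. Adding $\eps^ju_j$ to the Hamiltonian removes the discrepancy if
\begin{equation}
\int_{k-1}^ku_j(k',E)\,dk'=R_j(k,E).
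\label{hom}
\end{equation}

For a function $R$ with an expansion as $k\to+\infty$, define
\begin{equation}
(\cS R)(k)=\lim_{n\to\infty}\left[\sum_{i=0}^d\frac{B_i}{i!}R^{(i)}(k+n)-\sum_{l=1}^nR'(k+l)\right].
\label{Sop}
\end{equation}
Here $B_0=1$, $B_1=\frac12$, $B_2=\frac16,\dots$ are the Bernoulli numbers, and $d$ is any sufficiently large integer. By the Euler-Maclaurin formula, the limit exists together with all its derivatives and has the expansion $\sum_iB_iR^{(i)}/i!$. Integrating (\ref{Sop}) gives $\int_{k-1}^k\cS R=R(k)$. If $R$ is smooth for $k>k_0$, then $\cS R$ is smooth for $k>k_0-1$.

For the upper sign we take $u_j^+=\cS R_j$. For the lower sign we write $R_j(k)=\bar R_j(1-k)$ and take $u_j^-(k)=(\cS\bar R_j)(-k)$. This proves (i) and (ii).

The operator $\int_{k-1}^k=1-\frac12\pt_k+\dots$ is invertible on formal expansions. The recursion, including its order zero, therefore has only one formal solution. The BCH series is such a solution, and this proves (iii).

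\emph{Matching.} Truncate $\cE^\pm$ at order $N$. We use these functions in the zone $|k|\le2\eps^{-1/2}$, $|E^\pm|\le|\ln\eps|^3$, with $k\ge1/4$ for $\cE^+$ and $k\le3/4$ for $\cE^-$. By (iii) and (\ref{degree}), the terms of order $j$ in the vector fields of $\cE^\pm$ and $\widetilde W$ are $O(\eps^j(1+|k|)^j)$, up to powers of $\ln\eps$. Taylor's formula and (ii) then give
\[
\cT\approx\Phi^1_{\cE^\pm}\qquad\text{for }\pm k\ge1/3.
\]

Where $|k|$ is of order $\eps^{-1/2}$, a term of order $j$ with $i$ brackets is $O(\eps^{(i+j-1)/2})$, again up to logarithms. The functions $F$ and $2\pi I+\eps m\cE^\pm$ contain the same terms with $i,j\le N$. They therefore agree there, together with their derivatives, up to negligible errors. We join them by a cut-off in $K$ and obtain two functions:
\[
F^-\ \text{ for }\ -2K_1\le K\le\tfrac34\eps m,\qquad
F^+\ \text{ for }\ \tfrac14\eps m\le K\le2K_1.
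\]
They are defined near their level $2\pi I$, in the band $|F^\pm-2\pi I|\le\eps\ln^2\eps$. Their flows interpolate $\cT$, and $\pt_\Lambda F^\pm\ge{\rm const}>0$.

Let $s$ be the time along the flow of $F^\pm$. For $F^-$ we count it from the line $K=0$. Then $s$ and $F^\pm$ are coordinates. The derivatives of this change of coordinates, and of its inverse, are bounded by a power of $1/\eps$ that does not depend on $N$. In these coordinates $\cT$ is the shift $s\to s+\eps$, up to a negligible error.

\emph{Trajectories of the exact system.} We now restore the remainder $O(\eps^N)$ discarded in Section III. If $|K|$ is at least a fixed power of $\eps$, the passage through the square lasts $O(|\ln\eps|)$. The remainder changes $K$ by $O(\eps^N|\ln\eps|)$, and it changes the time of passage by $O(\eps^N|\ln\eps|/|K|)$. Both changes are negligible.

There are $O(1/\eps)$ returns with $|K|\le K_1$. In the coordinates $s,F^\pm$ their errors simply add, so the total error is negligible too. At $|K|\simeq K_1$ we pass to the variables $J,\varphi$ by means of (\ref{FJ}) and the accompanying statement on the phase. We conclude that on the approach to the separatrix all returns satisfy
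\[
F^-\approx2\pi I,\qquad \frac s\eps\approx\frac{\theta_0-\theta}{2\pi}\ \ {\rm mod}\ 1,
\]
where
\begin{equation}
\theta_0=\varphi_1-\frac1\eps\int_{\tau_-}^{\tau_1}\omega(I,\tau,\eps)\,d\tau
-\frac{2\pi}{\eps}\int_{-K_1}^0\frac{dK}{\pt_\Lambda F^-}.
\label{theta0}
\end{equation}
The last integral is taken along the curve $F^-=2\pi I$, and $\varphi_1,\tau_1$ refer to the point of this curve with $K=-K_1$.

Choose $\xi_0=(\theta_0-\theta)/2\pi$ mod $1$ with $|\xi_0|\le0.6$, and let $z_0$ be the return with $s/\eps\approx\xi_0$. All earlier returns have $k<-1/3$. Let $z_*$ be the point $k=0$, $\cE^-=0$. Then
\begin{equation}
z_0\approx\Phi^{\xi_0}_{\cE^-}(z_*).
\label{z0}
\end{equation}
The $k$ coordinate of the right-hand side is $\xi_0(1+o(1))$.

Fix $M'$ and suppose that $|\xi_0|\ge\eps^{M'}$. If $N$ is large enough, the next return is $\cT z_0$ up to a negligible error, and it has $k>1/3$. From then on $F^+$ is conserved until $K\simeq K_1$, where it becomes $2\pi J$. Hence
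\begin{equation}
2\pi\Delta I\approx\eps m\,\cE^+\bigl(\cT\,\Phi^{\xi_0}_{\cE^-}(z_*)\bigr).
\label{master}
\end{equation}

It remains to compare $\theta_0$ with $\theta_*$. In the square, $P\ge{\rm const}\cdot|K|$. So every trajectory with $|\xi_0|\ge\eps^{M'}$ satisfies $P\ge{\rm const}\cdot\eps^{M'+1}$ at all times. The trajectory with $\xi_0=0$, on the other hand, enters the square with a negligible value of $q$. It follows the stable direction until $p$ is negligible too, so its minimum of $P$ is negligible.

For large $N$, any minimizer $\theta_*$ is therefore within $2\pi\eps^{M'}$ of $\theta_0$. If $|\xi|\ge\eps^M$ and $M'$ is much larger than $M$, we may replace $\xi_0$ by $\xi$ in (\ref{master}). The error is smaller than any prescribed power of $\eps$.

\emph{Form of the expansion.} By (i), the point $\Phi^\xi_{\cE^-}(z_*)$ has an expansion in $\eps$ with coefficients smooth in $\xi$ and polynomial in $L$. Since $k=0$ at $\xi=0$, its first coordinate has the form $k=\xi(1+\eps k_1+\dots)$ with coefficients of the same kind. The only singular operation in (\ref{master}) is the subtraction from $y$ of
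\[
\ln|k|=\ln|\xi|+\ln(1+\eps k_1+\dots).
\]
In each order, all subsequent operations are polynomial in $y$ and smooth in $k$. So the coefficients of (\ref{master}) are polynomials in $L$ and $\ln|\xi|$, with coefficients smooth in $\xi$. Because $|\ln|\xi||\le M|\ln\eps|$, the remainder after any order is bounded by the next power of $\eps$ times a power of $|\ln\eps|$.

Finally we expand $m,a,b,\dots$ in $\eps$ and substitute $L=\ln(r^2/m)-\ln\eps$. The resulting coefficients do not depend on $N$ or $r$, since $\Delta I$ and $\xi$ do not, and an expansion of this form is unique.

\emph{The second term.} Put
\[
\ell(\xi)=\ln|2\sin\pi\xi|,\qquad C(\xi)=-\int_0^\xi\ell(x)\,dx,\qquad \psi=g'.
\]
The function $C$ is the one in (\ref{new}). We need three more functions, all smooth for $k>-1$:
\begin{equation}
Y(k)=\int_0^k\cS g,\qquad U=\tfrac12\cS(g^2),\qquad V=\cS\bigl((k-\tfrac12)g\bigr).
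\label{YUV}
\end{equation}
In (\ref{Sop}) it suffices to take $d=2$ for each of them. Two have closed forms:
\begin{equation}
Y'=k\psi(1+k)-k-\tfrac12,\qquad
V=\tfrac12k^2\psi(1+k)-\tfrac14k(k+1)+Y+{\rm const}.
\label{YV}
\end{equation}
To check this, note that the right-hand sides satisfy the required difference equations $u(k)-u(k-1)=R'(k)$. A periodic function with an expansion at infinity is constant, and Stirling's series fixes the constant in $Y'$. In terms of the Barnes function, $Y=\ln G(1+k)-\frac k2\ln2\pi$.

From $\psi(1+\xi)-\psi(1-\xi)=1/\xi-\ell'(\xi)$ we get
\begin{equation}
\begin{gathered}
Y'(\xi)+Y'(-\xi)=-\xi\ell',\qquad Y(\xi)-Y(-\xi)=-\xi\ell-C,\\
V(\xi)-V(-\xi)=-\tfrac12\xi^2\ell'-\xi\ell-C.
\end{gathered}
\label{refl}
\end{equation}

To first order the return map is $\Phi^\eps_{R_1}\circ\cT_0$. Here $R_1$ is the average of the quadratic term in (\ref{Wt}) over the unit shift:
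\[
R_1=\tfrac a2y^2+b(k-\tfrac12)y.
\]
By (\ref{E0}), $y=y^\pm+L(k-\frac12)$, where $y^+=E^+-g(k)$ and $y^-=E^-+g(1-k)$. Therefore
\[
R_1=\tfrac a2(y^\pm)^2+\beta(k-\tfrac12)y^\pm+\beta_1(k-\tfrac12)^2,\qquad
\beta=b+aL,\quad \beta_1=bL+\tfrac a2L^2.
\]
The solutions of (\ref{hom}) are
\begin{equation}
u_1^\pm=\tfrac a2E^2\mp aEY'(\pm k)+aU(\pm k)+\beta kE-\beta V(\pm k)+\beta_1(k^2-\tfrac1{12}).
\label{u1}
\end{equation}

On the level $\cE^-=0$ we have, to first order, $E^-=-\eps u_1^-(k,0)$ and $\dot k=1+\eps[aY'(-k)+\beta k]$. So the point $\Phi^\xi_{\cE^-}(z_*)$ has
\begin{equation}
k=\xi+\eps\left[\tfrac12\beta\xi^2-aY(-\xi)\right]+\dots
\label{k}
\end{equation}
By the reflection formula for $\Gamma$, the map $\cT_0$ takes it to the point with coordinates $k+1$ and $E^+=E^--\ell(k)$. The flow $\Phi^\eps_{R_1}$ then changes $E^+$ by $-\eps\pt_kR_1(k+1,E^+)$. Differentiation of (\ref{hom}) gives $u_1^+(k+1)-\pt_kR_1(k+1)=u_1^+(k)$. The value of $\cE^+$ in (\ref{master}) is thus
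\[
-\ell(k)+\eps\left[u_1^+(k,-\ell)-u_1^-(k,0)\right]+\dots
\]

We substitute (\ref{u1}) and (\ref{k}) here. The terms with $\beta_1$ cancel. The coefficient of $\eps\beta$ is $-\frac12\xi^2\ell'-\xi\ell-V(\xi)+V(-\xi)$, which equals $C(\xi)$ by (\ref{refl}). The coefficient of $\eps a$ is
\begin{equation}
\Psi(\xi)=\tfrac12\ell(\xi)^2+\ell(\xi)Y'(\xi)+\ell'(\xi)Y(-\xi)+U(\xi)-U(-\xi).
\label{Psi}
\end{equation}
The difference equations for $Y$ and $U$ give $\Psi(\xi)=\Psi(\xi-1)$ for $0<\xi<1$, as the definition (\ref{xi}) requires.

Since $W$ and $\cH$ are even in $\eps$, the parameters can be read off from (\ref{mu}) with errors $O(\eps^2)$. They are $m=\mu$, $a=\mu_\tau/S'$ and $b=\mu_K-a(D+\ln r^2)$. We arrive at
\begin{equation}
2\pi\Delta I=-\eps\mu\,\ell+\eps^2\mu\left\{\frac{\mu_\tau}{S'}\Bigl[\Psi-(D+\ln\eps\mu)\,C\Bigr]+\mu_KC\right\}+O(\eps^3|\ln\eps|^c),
\label{general}
\end{equation}
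where $\mu$, its derivatives, $S'$ and $D$ are taken at $K=0$, $\tau=\tau_*$.

Up to this point we have used only analyticity, the two symmetries, the topology of the phase portrait and the inequality $S'>0$. In particular, the expansion and formula (\ref{general}) remain valid when a collisional term proportional to $w^2$ is added to (\ref{H}), provided that the loop keeps these properties and the trajectory meets no other separatrix.

For the model (\ref{H}), formula (\ref{general}) simplifies. Let $P_1>P_2>P_3$ be the roots of the cubic (\ref{cubic}). Their sum is $\kappa^2$, and the two small roots are $h/(\dt\pm\sqrt2)+O(h^2)$. The period is a complete elliptic integral:
\[
T=\frac{4\,{\bf K}(\sqrt{1-\nu})}{\sqrt{P_1-P_3}},\qquad \nu=\frac{P_2-P_3}{P_1-P_3},
\]
\[
{\bf K}(\sqrt{1-\nu})=\frac12\Bigl(1+\frac\nu4+\dots\Bigr)\ln\frac{16}{\nu}+O(\nu).
\]
On the other hand, $A=W_0+f$ gives $T=-[D+\ln|K|+O(K)]/\pt_K\cH_0$. Comparing the coefficients of the logarithm, we find
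\[
(2\pt_K\cH_0)^2=P_1-\tfrac12(P_2+P_3)+O(h^2)=\kappa^2+3\dt h/\kappa^2+O(h^2).
\]
To compare the constant terms we use $\nu\simeq2\sqrt2|h|/\kappa^4$ and $h\simeq\kappa K/2$. The result is
\begin{equation}
\pt_K\cH_0=\frac\kappa2\left(1+\frac{3\dt K}{4\kappa^3}\right)+O(K^2),\qquad D=-\ln(8\sqrt2\,\kappa^3).
\end{equation}
Now $S'+D'K=4\kappa\dt'\,[1+3\dt K/(4\kappa^3)]$, and (\ref{mu}) gives $\mu=8\dt'+O(K^2)$. Hence
\[
\mu_K=0,\qquad \frac{\mu_\tau}{S'}=\frac{2\dt''}{\kappa\dt'},\qquad D+\ln\eps\mu=\ln\frac{\eps\dt'}{\sqrt2\,\kappa^3}.
\]
Substitution into (\ref{general}) yields (\ref{new}). We have proved the following.

\medskip
\noindent{\bf Theorem.} \emph{Let $\dt(\tau)$ satisfy the assumptions of Section II, let $I$ range over a compact subinterval of $(0,2)$, and define $\xi$ by (\ref{xi}). There are constants $c_n$, and polynomials $Q_j$ in $\ln\eps$ and $\ln|\xi|$ with coefficients smooth in $I$ and $\xi\in[-\frac12,\frac12]$, such that for any $n$ and $M$
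\begin{equation}
\Delta I=\sum_{j=1}^n\eps^jQ_j+O(\eps^{n+1}|\ln\eps|^{c_n})
\label{full}
\end{equation}
as $\eps\to0$, uniformly in $I$ and in $\eps^M\le|\xi|\le\frac12$. The first two coefficients are
\[
Q_1=-\frac{4\dt'_*}{\pi}\,\ell(\xi),\qquad
Q_2=\frac{8\dt''_*}{\pi\kappa_*}\left[C(\xi)\ln\frac{\sqrt2\,\kappa_*^3}{\eps\dt'_*}+\Psi(\xi)\right].
\]}

The function $C$ has no zeros for $0<|\xi|<1/2$. For such a fixed $\xi$ and $\dt''_*\ne0$, the error of (\ref{old}) is therefore exactly of order $\eps^2|\ln\eps|$. If $\dt''_*=0$, in particular if the sweep is linear near the crossing, the error is $O(\eps^3|\ln\eps|^c)$.

\section{Mean value and dispersion of the jump}

Let the initial angle be uniformly distributed at a fixed value of $I$. The set $|\xi|<\eps^M$ has probability $2\eps^M$, and $|\Delta I|\le2$ on it. Since $M$ is arbitrary, every moment of $\Delta I$ has a complete expansion, obtained by integrating the powers of (\ref{full}) over $\xi$.

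The function $C$ is odd. By (\ref{refl}), the even part of $\Psi$ is elementary apart from $C$:
\begin{equation}
\tfrac12[\Psi(\xi)+\Psi(-\xi)]=\tfrac12\ell^2+\tfrac12\ell'C.
\end{equation}
Integration by parts, with $C'=-\ell$, gives $\langle\Psi\rangle=\langle\ell^2\rangle$ and $\langle\ell\Psi\rangle=\frac34\langle\ell^3\rangle$. From $\langle e^{s\ell}\rangle=\Gamma(1+s)/\Gamma(1+s/2)^2$ we have
\[
\langle\ell\rangle=0,\qquad \langle\ell^2\rangle=\frac{\pi^2}{12},\qquad \langle\ell^3\rangle=-\frac32\zeta(3).
\]
The mean jump and its dispersion are therefore
\begin{align}
\langle\Delta I\rangle&=\frac{2\pi\dt''_*}{3\kappa_*}\,\eps^2+O(\eps^3|\ln\eps|^c),\label{mean}\\
\sigma^2&=\frac43(\dt'_*)^2\eps^2+\frac{72\,\zeta(3)}{\pi^2}\,\frac{\dt'_*\dt''_*}{\kappa_*}\,\eps^3+O(\eps^4|\ln\eps|^c).\label{disp}
\end{align}
The first term of (\ref{disp}) is the value found in \cite{IVKW}. By (\ref{mean}), a sweep that accelerates at the crossing increases the mean remnant atomic fraction above its adiabatic value, and a sweep that decelerates reduces it.

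These formulas admit an independent check. From (\ref{S}), $d\tau_*/dI=\pi/(2\kappa_*\dt'_*)$, so the leading terms satisfy
\[
\langle\Delta I\rangle=\frac12\frac{d\sigma^2}{dI}.
\]
This is the known relation between drift and diffusion in Hamiltonian systems \cite{LL}. It was not used in the derivation.

The second order also matters for periodic modulation of $\dt$. In the random-walk picture of \cite{IVKW}, the action changes by a quantity of order one after about $\eps^{-2}$ crossings. A mean jump of order $\eps^2$ contributes as much over this time as the random part does, and it is smaller than the error previously known for (\ref{old}). We do not address here the statistical independence of successive crossings that this picture assumes. We also do not claim that the series (\ref{full}) converges, or that it is uniform as $I\to0$, where the Painlev\'e regime of \cite{IT} begins.

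\end{document}
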